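\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}

\title{Cayley Automatic Representations of Solvable and Arithmetic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finitely generated virtually solvable subgroup of $\GL(n,\Q)$ is Cayley automatic. In particular, so are all virtually polycyclic groups and all finitely generated nilpotent groups. This answers a question of Kharlampovich, Khoussainov and Miasnikov and disproves a conjecture on groups of nilpotency class three. We also prove that $\SL(n,\Z)$, and more generally every finitely generated $S$--arithmetic congruence group, is Cayley automatic. Both results come from a method for gluing the orbits of an automatic action into a single Cayley graph.
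\end{abstract}

\section{Introduction}

Which finitely generated (f.g.) groups can be handled entirely by finite automata? Kharlampovich, Khoussainov and Miasnikov \cite{KKM} call a group Cayley automatic if its elements can be named by the words of a regular language so that right multiplication by each generator is recognized by a synchronous automaton. They proved that f.g.\ nilpotent groups of class two have this property, and asked about higher class.

Berdinsky, Elder and Kruengthomya \cite{BEK} reached more groups by relaxing one of the two requirements. If the language may be arbitrary, one obtains the Cayley position--faithful (p.f.) linear--time computable groups. These include all f.g.\ subgroups of $\GL(n,\Q)$, and hence all virtually polycyclic groups. If the language stays regular but multiplication may take polynomial time, one obtains all f.g.\ nilpotent groups. Their paper also records the conjecture that some f.g.\ nilpotent group of class three is not Cayley automatic, and the problem of whether $\SL(n,\Z)$ is Cayley automatic for $n>2$. Do these groups really need either relaxation?

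In this paper we show that they do not. A group of rational matrices acts automatically on a regular set of matrices, but its own orbit need not be regular. We make no attempt to select that orbit. Instead we cut all orbits into finite pieces and glue the pieces into one copy of the Cayley graph. A Turing machine directs the gluing. A regular language cannot in general exclude the unreachable configurations of a machine, so every step is designed to be valid on those configurations too.

\medskip
\noindent{\it Contribution and paper outline.}
In Section~\ref{sec:prelim} we fix terminology and describe the gluing. In Section~\ref{sec:criterion} we introduce routines, which are equivariant computations made of many automatic steps. Theorem~\ref{thm:criterion} shows that a group is Cayley automatic if routines can connect and distinguish the orbits of a free automatic action. In Section~\ref{sec:arith} we construct routines for arithmetic in number fields.

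In Section~\ref{sec:linear} we apply the criterion to linear groups. Theorem~\ref{thm:linear} treats groups with an abelian quotient whose kernel is defined by polynomial equations and congruences. From it we derive our two main results. Theorem~\ref{thm:solvable} states that \emph{every f.g.\ virtually solvable subgroup of $\GL(n,\Q)$ is Cayley automatic}; this covers all virtually polycyclic groups (Corollary~\ref{cor:polycyclic}). Theorem~\ref{thm:arithmetic} states that \emph{every f.g.\ $S$--arithmetic congruence group is Cayley automatic}; this covers $\SL(n,\Z)$ for all $n$. We do not settle the case of an arbitrary f.g.\ subgroup of $\GL(n,\Q)$. Section~\ref{sec:conclusion} discusses what remains open.

\medskip
\noindent{\it Related work.}
A nilpotent group that is automatic in the sense of Thurston is virtually abelian \cite{Epstein}. Known Cayley automatic groups include the triangular groups $UT(n,\Z)$ and $T(n,\Z)$ \cite{KKM}, the Baumslag--Solitar groups \cite{BK}, and wreath products of Cayley automatic groups with virtually infinite cyclic groups \cite{BET}. Jain, Khoussainov and Stephan \cite{JKS} proved that f.g.\ nilpotent groups of class three have the weaker property of being semiautomatic. Kruengthomya and Berdinsky \cite{KB} improved the polynomial time bounds of \cite{BEK} for $\Z_2\wr\Z^2$ and Thompson's group $F$ to linear time on two tapes. Automatic actions in general are studied by Bartholdi \cite{Bartholdi}.

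We use several known ideas. Reversible simulation and uncomputation are due to Bennett \cite{Bennett}, and Khoussainov and Minnes \cite{KM} used reversible machines to build automatic structures. Computing with registers of unknown content goes back to Ben--Or and Cleve \cite{BC}. Our numeration systems rest on the bounded carry argument for Pisot bases \cite{Frougny}; see also \cite{NS}.

\section{Cayley Automatic Groups}\label{sec:prelim}

Throughout, $G$ is a group with a finite generating set $A=A^{-1}$. A \emph{coding} of a set is a bijection with a regular language, and $|x|$ is the length of the code of $x$. Tuples are coded by convolution. A relation is \emph{automatic} if the convolutions of its tuples form a regular language, and a function is automatic if its graph is. An integer in \emph{unary} is a unary string with a sign.

We use three standard facts.
\begin{itemize}
\item Relations that are first--order definable from automatic relations are automatic \cite{KN}. The length--lexicographic order is automatic.
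\item A partial automatic function increases length by at most a constant, by the pumping lemma.
\item A group with a Cayley automatic subgroup of finite index is Cayley automatic \cite[Theorem~10.1]{KKM}.
\end{itemize}

\begin{definition}[Automatic $G$--sets]
An automatic $G$--set is a set $X$ with a right action of $G$ and a coding in which $x\mapsto xs$ is automatic for each $s\in A$. The group $G$ is Cayley automatic if it acts freely and transitively on some automatic $G$--set.
\end{definition}

The coding is part of the structure. We will often compare two codings of the same $G$--set.

\begin{definition}[Patches and steps]
A \emph{patch} is a regular subset of an automatic $G$--set. A \emph{step} from a patch $B$ to a patch $B'$ is an automatic injection $F:B\to B'$ such that, for all $x\in B$ and $s\in A$,
\[
F(x)s\in B',\qquad\text{and}\qquad F(xs)=F(x)s\ \text{ whenever } xs\in B.
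\]
\end{definition}

Thus a step embeds $B$ in the interior of $B'$. From now on every patch has a $G$--invariant coordinate $r\geqslant1$, written in unary and called the \emph{radius}.

\begin{lemma}[Gluing]\label{lem:glue}
Let $F:B\to B$ be a step that strictly increases the radius. Suppose that:
\begin{enumerate}[(a)]
\item for each $x\in B$, infinitely many points $F^k(x)$ have trivial stabilizer;
\item for all $x,y\in B$ there is $g\in G$ such that $F^k(x)g$ lies on the forward $F$--orbit of $y$ for infinitely many $k$.
\end{enumerate}
Then $G$ is Cayley automatic.
\end{lemma}

\begin{proof}
The language $L=B\setminus F(B)$ is regular. Since $F$ is injective and increases the radius, $B$ is the disjoint union of the rays $\{F^k(x):k\geqslant0\}$, $x\in L$. Let $[x]\in L$ be the initial point of the ray through $x$, and put $[x]\cdot s=[F(x)s]$. This is well defined because $F(F(x)s)=F^2(x)s$.

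For a word $w$ over $A$ and $k\geqslant|w|$, induction on $|w|$ gives
\[
F^k(x)w\in B,\qquad F(F^k(x)w)=F^{k+1}(x)w,\qquad [x]\cdot w=[F^k(x)w].
\]
Hence we have an action of $G$ on $L$, which is transitive by (b). If $[x]\cdot g=[x]$, then for large $k$ the points $F^k(x)g$ and $F^k(x)$ lie on one ray and have the same radius, so they are equal. By (a) the action is free.

Finally, let $x,y\in L$ and $F(x)s=F^j(y)$. If $j\geqslant3$, then $F(x)=F^2(F^{j-2}(y)s^{-1})$ with $F^{j-2}(y)s^{-1}\in B$, contradicting $x\in L$. So $y=x\cdot s$ if and only if $F(x)s\in\{y,F(y),F^2(y)\}$. This is an automatic relation.
\end{proof}

\section{A Criterion for Cayley Automaticity}\label{sec:criterion}

\subsection{Routines}

For an automatic $G$--set $X$ we consider the patch
\[
\widehat X=\{(r,x): r\geqslant1,\ x\in X,\ |x|\leqslant r\}.
\]

\begin{definition}[Routines and realizable maps]
A \emph{routine} from a patch $B$ to a patch $B'$ consists of an inner patch $I$ and a step $B\sqcup I\to I\sqcup B'$ which strictly increases the radius and takes every point of $B\sqcup I$ to $B'$ after finitely many iterations. The routine \emph{computes} the resulting map $B\to B'$.

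An equivariant injection $f:X\to Y$ of automatic $G$--sets is \emph{realizable} if some routine from $\widehat X$ to $\widehat Y$ computes $(r,x)\mapsto(br,f(x))$ for a constant integer $b$, called the \emph{multiplier}.
\end{definition}

We do not require that every point of $I$ be reachable from $B$. Routines can therefore be composed, by adding the middle patch to the inner patch. In particular, a composition of realizable maps is realizable. By taking restrictions and disjoint unions we may distinguish cases according to $G$--invariant regular conditions, provided that different cases have disjoint targets. A routine may also carry along a \emph{parameter} from a regular set with trivial action. The length of a parameter is not bounded by the radius, and it does not affect the multiplier.

\begin{definition}[Heights]
Let $\alpha$ be an automatic equivariant permutation of $X$. A \emph{height} for $\alpha$ is an automatic function $h:X\to\N$, with values in unary, such that for some constant $C$
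\[
h(xs)\leqslant h(x)+C,\qquad h(\alpha^kx)\leqslant\max\{0,\,h(x)+C-k\}
\]
for all $x\in X$, $s\in A$ and $k\geqslant0$.
\end{definition}

\begin{lemma}[Basic routine]\label{lem:basic}
Let $\alpha$ and $\beta$ be automatic equivariant permutations of $X$ and $Y$, and let $h$ be a height for $\alpha$. Let $f$ be an automatic injection from $X_0=h^{-1}(0)$ to $Y$ with $f(xs)=f(x)s$ whenever $x,xs\in X_0$. Then there is $c\geqslant1$ such that, for every sufficiently large $b$, some routine from $\widehat X$ to $\widehat Y$ computes
\[
(r,x)\mapsto(br,\ \beta^{cr}f\alpha^{cr}x).
\]
\end{lemma}

\begin{proof}
Enlarge $C$ so that $h(x)\leqslant|x|+C$, and put $c=2C+1$. Choose $d\geqslant2$ such that the maps $x\mapsto(\alpha^cx)s$, $x\mapsto(f\alpha^cx)s$ and $y\mapsto(\beta^cy)s$, for $s\in A\cup\{1\}$, increase length by at most $d-1$. Let $b\geqslant2d$. With $j$ in unary, put
\begin{align*}
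B_1&=\{(r,j,x):1\leqslant j\leqslant r,\ j\equiv r\ (\mathrm{mod}\ d),\ |x|\leqslant r,\ h(x)\leqslant j+C\},\\
B_2&=\{(r,j,y):1\leqslant j\leqslant r,\ j\equiv 0\ (\mathrm{mod}\ d),\ |y|\leqslant r\}.
\end{align*}
Identify $\widehat X$ with the part of $B_1$ where $j=r$. The inner patch consists of the rest of $B_1$ and of $B_2$. Define
\begin{align*}
F(r,j,x)&=\begin{cases}(r+d-1,\ j-1,\ \alpha^cx)\in B_1& \text{if } j>1,\\
(r+d-1,\ r+d-1,\ f\alpha^cx)\in B_2&\text{if } j=1,\end{cases}\\
F(r,j,y)&=\begin{cases}(r+b-d,\ j-d,\ \beta^cy)\in B_2&\text{if } j>d,\\
(r+b-d,\ \beta^cy)\in\widehat Y&\text{if } j=d.\end{cases}
\end{align*}
On $B_1$ we have $h(\alpha^cx)\leqslant j-1$. So $h((\alpha^cx)s)\leqslant j-1+C$, and $\alpha^cx\in X_0$ when $j=1$. Together with the choice of $d$, this shows that $F$ is well defined and satisfies both conditions on a step. It is injective: the four cases have disjoint images, since points entering $B_2$ from $B_1$ have $j=r$ and points coming from $B_2$ have $j<r$.

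Every point reaches $\widehat Y$. The point $(r,r,x)$ reaches $(dr,dr,f\alpha^{cr}x)$ after $r$ steps, and the stated value after $r$ more.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $\alpha,\beta,h$ be as above. An equivariant injection $f:X\to Y$ with $f\alpha=\beta f$ is realizable if its restriction to $h^{-1}(0)$ is automatic. In particular, an automatic equivariant injection is realizable, with any sufficiently large multiplier.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:basic} with $\beta^{-1}$ in place of $\beta$. For the second statement take $h=0$ and let $\alpha,\beta$ be the identity maps.
\end{proof}

Consequently finitely many routines with multipliers can be given a common multiplier, by following them with routines for the identity.

The next routine merges two copies of $X$. It stays injective by placing the two finite patches far apart.

\begin{lemma}[Erasing a bit]\label{lem:erase}
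Let $a$ be an automatic equivariant permutation of $X$. Let $\eta:X\to\Z$ be automatic, with values in unary, and suppose that for some constant $C$
\begin{equation}\label{eq:eta}
|\eta(xs)-\eta(x)|\leqslant C,\qquad \eta(a^kx)\geqslant\eta(x)+k-C
\end{equation}
for all $x\in X$, $s\in A$ and $k\geqslant0$. Then, for some $b$ and $c$, a routine from $\widehat X\times\{0,1\}$ to $\widehat X$ computes $(r,x,\kappa)\mapsto(br,a^{2c\kappa r}x)$.
\end{lemma}

\begin{proof}
Put $\alpha(x,0)=(a^{-1}x,0)$ and $\alpha(x,1)=(ax,1)$. A height for $\alpha$ is given by
\[
h(x,0)=\max\{0,\eta(x)+1\},\qquad h(x,1)=\max\{0,-\eta(x)\}.
\]
Where $h=0$, the bit is determined by the sign of $\eta(x)$, so $f(x,\kappa)=x$ is injective there. Apply Lemma~\ref{lem:basic} with $\beta=a$.
\end{proof}

\subsection{Merging the Orbits}

\begin{theorem}[Criterion]\label{thm:criterion}
Let $X$ be an automatic $G$--set on which $G$ acts freely, and let $x_0\in X$. Let $\Lambda$ be a monoid generated by finitely many realizable maps $X\to X$, and let $\mathcal T$ be a finite family of regular $G$--invariant subsets of $X$. Suppose that:
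\begin{enumerate}[(a)]
\item for every $x\in X$ there is $\lambda\in\Lambda$ with $\lambda(x)=x_0$;
\item for every $y\notin x_0G$ there are $\lambda\in\Lambda$ and $T\in\mathcal T$ such that $T$ contains exactly one of $\lambda(x_0)$ and $\lambda(y)$;
\item there are $a$ and $\eta$ as in Lemma~\ref{lem:erase} with $a(x_0)\in x_0G$.
\end{enumerate}
Then $G$ is Cayley automatic.
\end{theorem}

\begin{proof}
\emph{Instructions.} Let $X'=X\times\{0,1\}$, and call the second coordinate the flag. The \emph{ordinary instructions} are the following realizable maps of $X'$: the identity; changing the flag if $x\in T$, for $T\in\mathcal T$; and applying a given generator of $\Lambda$ to $x$ if the flag has a given value.

If $u,v\in X'$ lie in different orbits, some word in the ordinary instructions takes $\{u,v\}$ to $\{(x_0,0),(x_0,1)\}$. Indeed, suppose first that the flags agree. By (a) we can move the first coordinate of $u$ to $x_0$. That of $v$ then lies outside $x_0G$, since $\Lambda$ consists of equivariant injections. By (b) we can make the flags differ. Once they differ, (a) moves each first coordinate to $x_0$ without disturbing the other.

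There is one more instruction, \emph{merge}: the routine of Lemma~\ref{lem:erase} followed by a routine for $x\mapsto(x,0)$. Give all instructions a common multiplier $b_1$. An instruction executed at radius $r$ acts on $X'$ by an equivariant map, computable uniformly in $r$. By (c), merge takes $(x_0,0)$ and $(x_0,1)$ into one orbit at every radius.

Lemma~\ref{lem:erase} also applies to $X'$, with $a$ and $\eta$ ignoring the flag. Let $b_2$ be the multiplier obtained. Choose $D\geqslant2$ with $|us|\leqslant|u|+D-1$ for all $u\in X'$ and $s\in A$, and put
\[
E=2Db_1,\qquad b=b_2DE.
\]

\emph{The program.} We construct a sequence of instructions $\omega_0,\omega_1,\dots$, in which $\omega_l$ is to be executed at radius $2Db^l$, with the following property:
\begin{quote}
$(*)$ for all $k\geqslant 0$ and $u,v\in X'$, some initial segment of $\omega_k,\omega_{k+1},\dots$ takes $u$ and $v$ into one orbit.
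\end{quote}
The sequence is produced by a Turing machine with several tapes and heads. It emits one instruction at every move and records it on a tape. While it is thinking, it emits the identity.

The machine treats all triples $(k,u,v)$ in turn. It waits until at least $k$ instructions have been emitted, and computes from its record the current images $u',v'$ of $u,v$. These do not change while it thinks. It then searches in parallel for $g\in G$ with $u'g=v'$, and for a word of ordinary instructions taking $\{u',v'\}$ to $\{(x_0,0),(x_0,1)\}$. One of the searches succeeds. If it is the second, the machine emits that word followed by merge. This gives $(*)$.

\emph{The control.} Add to each configuration of the machine a history word, to which every move appends the transition used. One move is then a partial automatic injection $\Psi_0$ of a regular set of configurations. It extends to an automatic permutation $\Psi$ of signed configurations: apply $\Psi_0^{\pm1}$ according to the sign if this is defined, and change the sign otherwise.

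Let $Z$ be the set of pairs $(n,\gamma)$, where $n$ is an integer in base $b$ and $\gamma$ is a signed configuration. Let $z_0=(0,\gamma_0)$, where $\gamma_0$ is the initial configuration with positive sign. Define an automatic permutation $\Phi$ of $Z$ which increases $n$ by one, and also applies $\Psi$ to $\gamma$ if the new value of $n$ has the form $Eb^k$, $k\geqslant0$. Let $\iota(z)$ be the last instruction emitted in the configuration of $z$, or the identity if there is none. Then
\[
\iota(\Phi^{Eb^k}z_0)=\omega_k.
\]
If $n=Er$ with $r\geqslant1$, put $\delta(n,\gamma)=2b^k-r$, where $b^k$ is the least power of $b$ with $b^k\geqslant r$. Otherwise put $\delta(n,\gamma)=1$. The function $\delta$ is positive, and it is automatic with values in base $b$. Order $Z$ by putting $z_0$ first and the other elements in length--lexicographic order. The predecessor map $z\mapsto z^-$ is an automatic bijection $Z\setminus\{z_0\}\to Z$.

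Let $B=\{(r,z,u):r\geqslant1,\ z\in Z,\ u\in X',\ |u|\leqslant r\}$, with $z$ as a parameter. For an automatic permutation $\Phi'$ of $Z$ and $D'\geqslant D$, there are routines on $B$ computing
\[
(r,z,u)\mapsto(D'r,\Phi'^{\,r}z,u)\qquad\text{and}\qquad(r,z,u)\mapsto(r+D\delta(z),z,u).
\]
The first has a unary counter $1\leqslant j\leqslant r$ starting at $r$. Each step lowers $j$ by one, adds $D'-1$ to the radius and applies $\Phi'$. The second has a base $b$ counter $1\leqslant j\leqslant\delta(z)$ starting at $\delta(z)$. Each step lowers $j$ by one and adds $D$ to the radius. In both cases the inner patch consists of all such tuples with $|u|\leqslant r$ and $j$ below its starting value, and the routine ends when $j$ would become zero.

\emph{One round.} We define a routine from $B$ to $B$. If $z=z_0$, it performs the following operations, where $r$ and $z$ always denote the current values:
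\begin{enumerate}[(1)]
\item $(r,z)\mapsto(Dr,\Phi^{Er}z)$;
\item $r\mapsto r+D\delta(z)$;
\item the instruction $\iota(z)$;
\item $(r,z)\mapsto(Dr,\Phi^{-r}z)$.
\end{enumerate}
If $z\neq z_0$, it performs $(r,z)\mapsto(DEr,z^-)$ instead. The two cases end in two copies of $B$, labelled $\kappa=0$ and $\kappa=1$ respectively. The round finishes by erasing $\kappa$ with Lemma~\ref{lem:erase}. This multiplies the radius by $b_2$, and leaves $u$ unchanged if $\kappa=0$.

A round starting with $z\neq z_0$ multiplies the radius by $b$ and replaces $z$ by $z^-$. Consider a round starting at $(r,z_0,u)$, and let $b^k$ be the least power of $b$ with $b^k\geqslant r$. The radius is $2Db^k$ after (2) and $Eb^k$ after (3). So the round ends with radius $b^{k+1}$ and with $z=\Phi^{E(r-b^k)}z_0$. If $r=b^k$, it executes $\omega_k$ at radius $2Db^k$ and returns to $z_0$.

Now follow any point through successive rounds. It reaches $z=z_0$. One round later its radius is a power of $b$, and it remains one. The point then reaches $z=z_0$ again. From there on it passes through points $(b^l,z_0,u_l)$ for all large $l$, where $u_{l+1}$ is obtained from $u_l$ by $\omega_l$.

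Let $F$ be the step on $B\sqcup I$ that defines the round. Every point visits $B$ infinitely often, and points of $B$ have trivial stabilizers. For two trajectories $(b^l,z_0,u_l)$ and $(b^l,z_0,v_l)$, property $(*)$ and equivariance give one $g\in G$ with $u_lg=v_l$ for all large $l$. So Lemma~\ref{lem:glue} applies.
\end{proof}

\section{Arithmetic Routines}\label{sec:arith}

\subsection{Numeration Systems}

Let $K$ be a number field, $m\geqslant2$ an integer and $R=\mathcal O_K[1/m]$. Let $S$ be the set of places of $K$ that are archimedean or divide $m$. The ring $R$ is discrete and cocompact in $K_S=\prod_{v\in S}K_v$.

A \emph{base} is a unit $\theta\in R$ with $|\theta|_v\neq1$ for all $v\in S$. It splits $S$ into the set $S_+$ where $|\theta|_v>1$ and the set $S_-$ where $|\theta|_v<1$. A subset of $R$ that is bounded at both $S_+$ and $S_-$ is finite. By Dirichlet's $S$--unit theorem, for every $w\in S$ there is a base $\theta_w$ with $S_+=\{w\}$.

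\begin{lemma}[Coding in base $\theta$]\label{lem:base}
For every base $\theta$ there are a coding of $R$ and subsets $R_+,R_-\subseteq R$ with the following properties.
\begin{enumerate}[(a)]
\item Addition and multiplication by each constant are automatic.
\item For either sign, $\theta^{\pm1}R_\pm\subseteq R_\pm$. The set $R_\pm$ is bounded at $S_\mp$ and contains every element of $R$ that is sufficiently small at $S_\mp$.
\item The relations $\theta^{-k}x\in R_\pm$, with $k\in\Z$ in unary, are automatic. There is an automatic splitting $x=x_++x_-$ with $x_\pm\in R_\pm$.
\item If $S_+=\{w\}$ with $w$ finite, then $\{x:|x|_w\leqslant c\}$ is regular for every $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a product $\Omega=\Omega_+\times\Omega_-$ of closed discs about $0$ with $R+\Omega=K_S$, where $\Omega_\pm$ collects the places of $S_\pm$. The digit set $\Delta=R\cap(\Omega-\theta\Omega)$ is finite and contains $0$.

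Given $x\in R$, choose $y_k\in R$, $k\in\Z$, with $y_k-(\theta^{-k}x,0)\in\Omega$. Here $(\theta^{-k}x,0)$ agrees with $\theta^{-k}x$ at $S_+$ and vanishes at $S_-$. We can take $y_k=0$ whenever $\theta^{-k}x$ lies in $\Omega_+$ at $S_+$, and we do so for all large $k$. We can take $y_k=\theta^{-k}x$ whenever $\theta^{-k}x$ lies in $\Omega_-$ at $S_-$, and we do so for all sufficiently negative $k$. Then $d_k=y_k-\theta y_{k+1}\in\Delta$, and $x=\sum_kd_k\theta^k$ is a finite expansion. If $x$ lies in $\Omega_+$ at $S_+$, we can arrange that $d_k=0$ for $k\geqslant0$. If $x$ lies in $\Omega_-$ at $S_-$, we can arrange that $d_k=0$ for $k<0$.

Let $R_+$ and $R_-$ be the sets of values of expansions supported on $k\geqslant0$ and on $k<0$, respectively. Then (b) holds. Write an expansion as a word whose $k$th letter is $(d_k,d_{-k-1})$, $k\geqslant 0$, and code $x$ by its length--lexicographically least expansion.

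For any finite digit set in $R$, the expansions of zero form a regular language. Indeed, if $\sum d_i\theta^i=0$, the carries
\[
c_k=\sum_{i\geqslant k}d_i\theta^{i-k}=-\sum_{i<k}d_i\theta^{i-k}
\]
are uniformly bounded at both $S_-$ and $S_+$, so they lie in a fixed finite set. An automaton can guess them, and check that $c_k=d_k+\theta c_{k+1}$ and that they vanish at both ends. It follows that every fixed $R$--linear equation between values of expansions is automatic. This gives (a) and (c).

For (d), an element with $|x|_w\leqslant c$ has an expansion supported below a fixed position. By the ultrametric inequality, whether such an expansion satisfies $|x|_w\leqslant c$ depends only on the digits in finitely many fixed positions.
\end{proof}

By a \emph{module} we mean one of two things. The first is $R^k$ with an $R$--linear action of $G$, coded coordinatewise in some base $\theta$. The second is $\Z[1/m]^k$ with a linear action of $G$, coded by the usual signed expansions in base $\theta=m$. We call the latter coding \emph{standard}. It satisfies (a)--(c) for the field $\Q$, with $R_+=\Z$ and $R_-=\Z[1/m]\cap(-1,1)$, and the order is automatic in it. Note that $R^k$ also has a standard coding, obtained from an integral basis.

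For a module $U$, define $U_\pm$ and $x_\pm$ coordinatewise, and put
\[
h_+(x)=\min\{k\geqslant0:\theta^{-k}x\in U_-\},\qquad h_-(x)=\min\{k\geqslant0:\theta^{k}x\in U_+\}.
\]
By (b) and (c), these are heights for multiplication by $\theta^{-1}$ and by $\theta$, respectively.

\subsection{Three Realizable Maps}

The following three lemmas remain true if we add further coordinates that range over an automatic $G$--set and are left unchanged. The heights in the proofs simply ignore such coordinates.

\begin{lemma}[Adding a product]\label{lem:add}
Let $U$ be a module with base $\theta$, and let $U'$ be a module on which $\theta$ acts as an automatic automorphism commuting with $G$. Let $Y$ be an automatic $G$--set and $\mu:U\times Y\to U'$ an equivariant map. Suppose that $\mu$ is additive in the first variable, that $\mu(\theta x,y)=\theta\mu(x,y)$, and that $y\mapsto\mu(c,y)$ is automatic for each fixed $c\in U$. Then
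\[
f(x,y,z)=(x,y,z+\mu(x,y))
\]
is realizable on $X=U\times Y\times U'$. The same holds if $x$ is restricted to a regular subset of $U$ invariant under $G$ and $\theta^{\pm1}$.
\end{lemma}

\begin{proof}
Put $\alpha(x,y,z)=(\theta x,y,\theta z)$. It commutes with $G$ and with $f$. Let $\widetilde X$ be the $G$--set $X$ with a new coding, in which $(x,y,z)$ is coded by $(x,y,\tilde z)$ with $\tilde z=z+\mu(x_+,y)$. A generator $s$ changes $\tilde z$ to $\tilde zs+\mu(c,ys)$, where
\[
c=(xs)_+-x_+s=x_-s-(xs)_-.
\]
The two expressions show that $c$ is bounded at both $S_-$ and $S_+$. So $c$ ranges over a finite set, and it is an automatic function of $x$. Hence $\widetilde X$ is an automatic $G$--set. The same argument with $c=(\theta x)_+-\theta x_+$ shows that $\alpha$ is automatic on $\widetilde X$.

Where $h_+(x)=0$, the vector $x_+$ ranges over a finite set, so the identity map $X\to\widetilde X$ is automatic there. Where $h_-(x)=0$, the vector $x_-$ ranges over a finite set. Since $z+\mu(x,y)=\tilde z+\mu(x_-,y)$, the map $f:\widetilde X\to X$ is automatic there. Corollary~\ref{cor:transfer}, applied with $\alpha^{-1}$ and then with $\alpha$, shows that both maps are realizable.
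\end{proof}

\begin{lemma}[Multiplying and dividing]\label{lem:divide}
Let $U=\Z[1/m]^k$ be a standard module. Let $G$ act on $X=\Z\times U\times\{0,1\}$ through the middle coordinate, with $\Z$ coded in base $m$. For $j\in\Z$ put $p=|1+mj|$. Then the involution that exchanges $(j,x,0)$ with $(j,px,1)$, and fixes $(j,y,1)$ for $y\notin pU$, is realizable.
\end{lemma}

\begin{proof}
Let $\widetilde X$ be $X$ with a new coding for the points $(j,y,1)$. Such a point is coded by $(j,u,v,1)$, where
\[
y=pu+v,\qquad u\in\Z^k,\qquad v\in U\cap[0,p)^k.
\]
Let $\varphi$ be a fixed linear map of $U$, and let $u',v'$ be the quotient and remainder of $\varphi(y)$. Then $c=u'-\varphi(u)$ is bounded and has bounded denominators, so it ranges over a finite set. The correct value of $c$ is identified by the conditions $\varphi(u)+c\in\Z^k$ and $v'=\varphi(v)-pc\in[0,p)^k$. Hence $G$ and multiplication by $m^{\pm1}$ act automatically on $\widetilde X$.

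We apply Corollary~\ref{cor:transfer} three times. First, the identity $X\to\widetilde X$ is automatic where $h_+=0$, since there $u\in\{0,-1\}^k$. Second, $h_-$ is automatic on $\widetilde X$, because $h_-(y)=h_-(v)$. Where it vanishes, $y\in pU$ is equivalent to $v=0$, since $p$ is prime to $m$. There the involution exchanges the codes $(j,u,0)$ and $(j,u,0,1)$, so it is automatic.

Third, the least $l\geqslant0$ with $u\in[-m^l,m^l)^k$ is also the least $l\geqslant0$ with $y\in[-m^lp,m^lp)^k$. Together with $h_+$ on the points $(j,x,0)$, it defines a height for division by $m$ on $\widetilde X$. The identity $\widetilde X\to X$ is automatic where this height vanishes. All three maps commute with multiplication by $m$, and their composition is the required involution of $X$.
\end{proof}

\begin{lemma}[Adding a power]\label{lem:power}
Let $\tau:G\to\Z^\ell$ be a homomorphism. Let $G$ act on $\Z^\ell$, coded in unary, by $t\cdot g=t+\tau(g)$. Let $U$ be a standard module on which $z\cdot g=\sigma^{\tau(g)}z$, where $\sigma^t=\sigma_1^{t_1}\cdots\sigma_\ell^{t_\ell}$ for commuting automorphisms $\sigma_i$. Then, for each $z_1\in U$, the map $(t,z)\mapsto(t,z+\sigma^tz_1)$ is realizable.
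\end{lemma}

\begin{proof}
For $0\leqslant i\leqslant\ell$, let $X_i$ be the $G$--set $\Z^\ell\times U$ with $(t,z)$ coded by $(t,\sigma_1^{-t_1}\cdots\sigma_i^{-t_i}z)$. For $i\geqslant1$, define $X_i'$ in the same way, with the last exponent replaced by $-\max\{0,t_i\}$. In all these codings, $G$ and the shifts $(t,z)\mapsto(t\pm e_i,z)$ act automatically.

The codings $X_{i-1}$ and $X_i'$ agree where $t_i\leqslant0$. The codings $X_i'$ and $X_i$ agree where $t_i\geqslant0$. The functions $\max\{0,\pm t_i\}$ are heights for the shifts by $\mp e_i$. By Corollary~\ref{cor:transfer}, the identity maps $X_0\to X_\ell$ and $X_\ell\to X_0$ are realizable. In the coding $X_\ell$, our map is the addition of the constant $z_1$.
\end{proof}

\section{Linear Groups}\label{sec:linear}

\subsection{A General Theorem}

Let $K$ be a number field and let
\[
\Gamma=\prod_i\SL(n_i,R_i)\subseteq\Mat_n(K)
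\]
be a finite block diagonal product. Here $R_i$ is the ring of $S_i$--integers of $K$, for a finite set of places $S_i$ containing the archimedean ones. For an integer $q\geqslant1$, let $\Gamma(q)$ be the subgroup whose $i$th block is congruent to $1$ modulo $qR_i$ for all $i$. It has finite index. We regard $\Mat_n(K)$ as a vector space over $\Q$. For $H\leqslant\Gamma$, let $\overline H$ be the set of common zeros in this space of the rational polynomials that vanish on $H$.

\begin{theorem}\label{thm:linear}
Let $G\leqslant\Gamma$ be finitely generated, and let $N$ be a normal subgroup of $G$ with abelian quotient. Suppose that $\overline N\cap\Gamma(q)\subseteq N$ for some $q\geqslant1$. Suppose also that $G/N$ is infinite, or that some element of $G$ has an eigenvalue which is not a root of unity. Then $G$ is Cayley automatic.
\end{theorem}

\begin{proof}
\emph{Reductions.} Replace $G$ and $N$ by their intersections with $\Gamma(q)$. Then replace $G$ by a subgroup of finite index containing $N$, so that $N$ is the kernel of a surjection $\tau:G\to\Z^\ell$. We now have $G\leqslant\Gamma(q)$ and $\overline N\cap\Gamma(q)=N$.

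If $\ell\geqslant1$, choose $g_0\in G$ with $\tau(g_0)=e_1$. If $\ell=0$, choose $g_0\in G$ with an eigenvalue $\chi$ that is not a root of unity, and enlarge $K$ so that $\chi\in K$. Replacing the $R_i$ by their integral closures does not change $\overline N\cap\Gamma(q)$.

Choose a multiple $m\geqslant2$ of $q$ such that all $R_i$ lie in $R=\mathcal O_K[1/m]$, and let $S$ be as in Section~\ref{sec:arith}. If $\ell\geqslant1$, let $w\in S$ be arbitrary. If $\ell=0$, then $\chi$ is a unit of $R$, and by Kronecker's theorem we can choose $w\in S$ with $|\chi|_w>1$. In that case replace $g_0$ by a power so that $|\chi|_w\geqslant|\theta_w|_w$.

\emph{Polynomial invariants.} Let $V=\Mat_n(R)$, with $G$ acting by right multiplication. Taking tensor products over $\Z[1/m]$, put
\[
\mathcal P=\bigoplus_{k=0}^dV^{\otimes k},\qquad\nu(M)=(1,M,M^{\otimes2},\dots,M^{\otimes d}).
\]
Let $\mathcal P'$ be the intersection of $\mathcal P$ with the $\Q$--span of $\nu(G)$. Let $\mathcal P''$ be its intersection with the $\Q$--span of the vectors $\nu(gg')-\nu(g)$, where $g\in G$ and $g'\in N$. Both are $G$--invariant, since $N$ is normal.

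The quotient $\mathcal Q=\mathcal P'/\mathcal P''$ is a free $\Z[1/m]$--module on which $N$ acts trivially. So $g$ acts on it as $\sigma^{\tau(g)}$, in the notation of Lemma~\ref{lem:power}. Let $\pi:\mathcal P'\to\mathcal Q$ be the projection and $z_1=\pi\nu(1)$. Then $\pi\nu(g)=\sigma^{\tau(g)}z_1$. Also $z_1\neq0$, because the component of degree zero vanishes on $\mathcal P''$.

We choose $d\geqslant1$ so that, for $M\in V$ and $g\in G$,
\begin{equation}\label{eq:separate}
\nu(M)\in\mathcal P'\ \text{ and }\ \pi\nu(M)=\pi\nu(g)\quad\Longrightarrow\quad M\in\overline Ng.
\end{equation}
This is possible for the following reason. The sets $\overline G$ and $\overline N$ are the rational points of linear algebraic $\Q$--groups $\mathbf G$ and $\mathbf N$. These are closed in the ambient affine space, since all determinants equal one. As $\mathbf N$ is normal, $\mathbf G/\mathbf N$ is affine \cite[Theorem~6.8]{Borel}. So finitely many polynomials that are $\mathbf N$--invariant on $\mathbf G$ separate the cosets of $\mathbf N$. Let $d$ bound their degrees and the degrees of equations defining $\mathbf G$. Each of these polynomials is a linear function of $\nu$. The functions of the first kind vanish on $\mathcal P''$ and those of the second kind on $\mathcal P'$, which gives \eqref{eq:separate}.

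\emph{The $G$--set.} Fix a prime $p_0\nmid m$. A point of $X$ has the following coordinates:
\begin{itemize}
\item a matrix $M\in V$ that is invertible modulo $p_0$, coded in base $\theta_w$;
\item $t\in\Z^\ell$ as in Lemma~\ref{lem:power};
\item $j\in\Z$ in base $m$ and $\varepsilon\in\{0,1\}$, both with trivial action;
\item $W\in V$, $P=(P_0,\dots,P_d)\in\mathcal P$ and $z\in\mathcal Q$, in standard codings;
\item for each $v\in S$, a matrix $W_v\in V$ coded in base $\theta_v$.
\end{itemize}
The condition on $M$ is regular, since the finitely many cosets of $p_0V$ are definable from addition. So $X$ is an automatic $G$--set. The action is free because $M$ is nonsingular. Let $x_0$ be the point with $M=1$ and all other coordinates zero.

Let $\Lambda$ be generated by the following equivariant permutations and their inverses.
\begin{enumerate}[(i)]
\item The automatic maps $t\mapsto t+e_i$, $j\mapsto j+1$, $\varepsilon\mapsto1-\varepsilon$, $W\mapsto mW$, $P_0\mapsto mP_0$ and $P_0\mapsto P_0+1$.
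\item The automatic map that exchanges $M$ and $W_w$ if $W_w$ is invertible modulo $p_0$, and the automatic map that adds $\pi(P)$ to $z$ if $P\in\mathcal P'$. Otherwise these maps do nothing.
\item The maps $W\mapsto W+eM$ for $e$ in a $\Z$--basis of $\Mat_n(\mathcal O_K)$, the maps $W_v\mapsto W_v+W$, and the maps $P_k\mapsto P_k+P_{k-1}\otimes W$ for $1\leqslant k\leqslant d$.
\item The involution of Lemma~\ref{lem:divide} on $(j,W,\varepsilon)$.
\item The map $z\mapsto z+\sigma^tz_1$.
\end{enumerate}
All of them, and their inverses, are realizable by Corollary~\ref{cor:transfer} and Lemmas~\ref{lem:add}--\ref{lem:power}. We check the three conditions of Theorem~\ref{thm:criterion}.

\emph{Condition (a).} We show that, at any point, each coordinate can be given any value while the others keep theirs. For $t$, $j$, $\varepsilon$ and $P_0$ this follows from (i).

By (i) and (iii) we can add to $W$ any element of $VM$. The group $V/VM$ is finite of order prime to $m$, so we can choose $j$ such that $p=|1+mj|$ satisfies $pV\subseteq VM$. To replace $W$ by $W'$, set this value of $j$ and set $\varepsilon=0$. Multiply $W$ by $p$ using (iv), add $p(W'-W)$, and divide by $p$ using (iv). Then restore $j$ and $\varepsilon$.

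Since $W$ can be set and restored at will, (iii) lets us set each $W_v$, and by induction on $k$ each $P_k$. Finally, (ii) lets us set $M$ and $z$.

\emph{Condition (b).} Let $T_1$ be the set of points whose coordinates other than $M$ and $t$ all vanish. Let $T_2$ be the set of points with $z=0$ such that, for all $i$ and all $v\in S\setminus S_i$, the $i$th diagonal block of $W_v$ lies in $1+q\Mat_{n_i}(\mathcal O_v)$. Here $\mathcal O_v$ is the valuation ring of $v$. Both sets are $G$--invariant, since $G\leqslant\Gamma(q)$. Both are regular, by Lemma~\ref{lem:base}(d).

Let $y\notin x_0G$. If $y\notin T_1$, then $T_1$ separates $y$ from $x_0$. So let $y\in T_1$, with coordinates $M$ and $t$. Let $\lambda\in\Lambda$ do the following in order: add $M$ to $W$; add $W$ to every $W_v$; add $1$ to $P_0$; add $P_{k-1}\otimes W$ to $P_k$ for $k=1,\dots,d$; add $\pi(P)$ to $z$ if $P\in\mathcal P'$; subtract $\sigma^tz_1$ from $z$. Applied to a point of $T_1$, it produces $W_v=M$ and $P=\nu(M)$. In particular $\lambda(x_0)\in T_2$.

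Suppose that $\lambda(y)\in T_2$, and choose $g\in G$ with $\tau(g)=t$. Since $z_1\neq0$, the condition $z=0$ forces $\nu(M)\in\mathcal P'$ and $\pi\nu(M)=\pi\nu(g)$. By \eqref{eq:separate}, $M\in\overline Ng$. So $M$ is block diagonal with blocks of determinant one, and the conditions on the $W_v$ say that $M\in\Gamma(q)$. Therefore $Mg^{-1}\in\overline N\cap\Gamma(q)=N$. Thus $M\in G$ and $\tau(M)=t$, so $y=x_0M$, a contradiction.

\emph{Condition (c).} Let $a$ replace $(M,t)$ by $(g_0M,t+\tau(g_0))$. It is an automatic equivariant permutation, and $a(x_0)=x_0g_0$. If $\ell\geqslant1$, then $\eta=t_1$ satisfies \eqref{eq:eta}.

If $\ell=0$, choose a nonzero row vector $\xi\in R^n$ with $\xi g_0=\chi\xi$. Then $\xi M\neq0$. In base $\theta_w$, put
\[
\eta=\min\{k\in\Z:\theta_w^{-k}\xi M\in R_-^n\}.
\]
By Lemma~\ref{lem:base}, $\eta$ is automatic and differs by a bounded amount from $\log\|\xi M\|_w/\log|\theta_w|_w$. The permutation $a$ multiplies $\xi M$ by $\chi$, and $|\chi|_w\geqslant|\theta_w|_w$. So \eqref{eq:eta} holds.
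\end{proof}

\subsection{Solvable Groups}

We need the following standard fact about unipotent groups (compare \cite[Chapter~6]{Segal}), and include a short proof.

\begin{lemma}\label{lem:log}
Let $N\leqslant\GL(n,\Q)$ be unipotent, and let $\mathfrak l$ be the additive group generated by $\log N$. Then $\exp(e\mathfrak l)\subseteq N$, where $e=\prod_{j=2}^n(2^j-2)$.
\end{lemma}

\begin{proof}
Write $y\in\mathfrak l$ as $\sum_{i=1}^l\log x_i$ with $x_i\in N$, and put $f(k)=\log(x_1^k\cdots x_l^k)$. Then $\exp f(k)\in N$ for all $k\in\Z$. By the Baker--Campbell--Hausdorff formula, $f$ is a polynomial with $f(0)=0$ and linear term $ky$. Its coefficient of $k^j$ lies in the $j$th term of the lower central series of the Lie algebra generated by $\log N$.

Suppose that $j\geqslant2$ and that the coefficients of $k^2,\dots,k^{j-1}$ vanish. Replace $f(k)$ by
\[
\log\bigl(\exp(2^jf(k))\exp(-f(2k))\bigr)=2^jf(k)-f(2k)+O(k^{j+1}).
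\]
This multiplies the linear term by $2^j-2$, removes the term in $k^j$, and preserves the other properties. After $j=2,\dots,n$ we are left with $f(k)=eky$.
\end{proof}

\begin{theorem}[Solvable groups]\label{thm:solvable}
Every f.g.\ virtually solvable subgroup of $\GL(n,\Q)$ is Cayley automatic.
\end{theorem}

\begin{proof}
Let $G$ be such a group, and assume that it is infinite. Passing to a subgroup of finite index, we may assume that $G$ is solvable, that its abelianization is infinite, and that its Zariski closure $\mathbf G$ is connected. We use the structure theory of connected solvable groups \cite[\S\S10,\,15]{Borel}.

The group $N=[G,G]$ is unipotent, with Zariski closure $[\mathbf G,\mathbf G]$. The rational points of this closure are $\exp\mathfrak n$, where the Lie algebra $\mathfrak n$ is the $\Q$--span of $\log N$. Let $\mathfrak l$ and $e$ be as in Lemma~\ref{lem:log}. Choose a multiple $m\geqslant2$ of $e\cdot n!$ such that
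\[
G\leqslant\GL(n,\Z[1/m])\qquad\text{and}\qquad\mathfrak n\cap\Mat_n(\Z[1/m])\subseteq\mathfrak l[1/m].
\]
Choose a number field $K$ over which $\mathbf G=\mathbf U\rtimes\mathbf T$, with $\mathbf U$ unipotent and $\mathbf T$ a split torus. We identify characters of $\mathbf T$ with characters of $\mathbf G$.

The group $N$ may have infinite index in its $\Z[1/m]$--integral closure $\exp\mathfrak n\cap\GL(n,\Z[1/m])$. To correct this we add one representation for each prime $p\mid m$. Fix such a prime and a place $v$ of $K$ above it. Let $\mathfrak l_p$ be the $\Z_p$--span of $\mathfrak l$ in $\mathfrak n_p=\mathfrak n\otimes\Q_p$, and let $\mathfrak d_p$ be the largest $\Q_p$--subspace contained in $\mathfrak l_p$. Both are invariant under conjugation by $G$, and $\mathfrak l_p/\mathfrak d_p$ is compact and open in $\mathfrak n_p/\mathfrak d_p$. Hence all weights of $\mathbf T$ on $(\mathfrak n_p/\mathfrak d_p)\otimes K_v$ belong to the group $\Xi$ of characters whose values on $G$ are $v$--adic units.

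Let $\mathfrak h$ be the ideal of $\mathrm{Lie}(\mathbf U)$, over $K$, generated by the weight spaces with weights outside $\Xi$. These weight spaces lie in $\mathfrak n\otimes K$, because $\mathbf G$ is abelian modulo $[\mathbf G,\mathbf G]$. By the previous paragraph they lie in $\mathfrak d_p\otimes K_v$. This subspace is $\mathbf G$--invariant by Zariski density, so
\begin{equation}\label{eq:h}
\mathfrak h\subseteq\mathfrak d_p\otimes K_v.
\end{equation}

Let $\mathbf T_p\leqslant\mathbf T$ be the common kernel of the characters in $\Xi$. It acts trivially on $\mathrm{Lie}(\mathbf U)/\mathfrak h$, so $\exp(\mathfrak h)\mathbf T_p$ is a closed normal subgroup of $\mathbf G$. Let $\rho_p$ be an upper triangular representation of $\mathbf G$ over $K$ with this kernel. Adding a diagonal entry, we may assume that it has determinant one.

The diagonal entries of $\rho_p$ are characters trivial on $\mathbf T_p$, so they belong to $\Xi$. After conjugation by a diagonal matrix, the off--diagonal entries of $\rho_p(s)$, $s\in A$, lie in $\mathcal O_K$. Thus $\rho_p(G)\leqslant\SL(n_p,R_p)$, where $R_p$ is a ring of $S_p$--integers with $v\notin S_p$.

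Now embed $G$ in
\[
\Gamma=\SL(n+1,\mathcal O_K[1/m])\times\prod_{p\mid m}\SL(n_p,R_p)
\]
by $g\mapsto\bigl(\mathrm{diag}(g,\det g^{-1}),(\rho_p(g))_{p\mid m}\bigr)$. After restriction of scalars this map comes from a closed embedding of $\mathbf G$ defined over $\Q$. So $\overline N$ is the image of $\exp\mathfrak n$.

Let $q=m^k$, and suppose that the image of $x=\exp y$, $y\in\mathfrak n$, lies in $\Gamma(q)$. The first block shows that $y\in\Mat_n(\Z[1/m])$, so $y/e\in\mathfrak l[1/m]$. For $p\mid m$, the matrix $d\rho_p(y)=\log\rho_p(x)$ is $v$--adically small, uniformly in $x$, when $k$ is large. The kernel of $d\rho_p$ on $\mathfrak n\otimes K$ is $\mathfrak h$. By \eqref{eq:h}, the projection $\mathfrak n\to\mathfrak n_p/\mathfrak d_p$ factors through $d\rho_p$ by a $K_v$--linear map. So for $k$ large enough, independently of $x$, we have $y/e\in\mathfrak l_p$ for all $p\mid m$.

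The $p$--primary part of the torsion group $\mathfrak n/\mathfrak l$ is $\mathfrak n_p/\mathfrak l_p$. It follows that $y/e\in\mathfrak l$, and so $x\in N$ by Lemma~\ref{lem:log}. Thus $\overline N\cap\Gamma(q)\subseteq N$. Since $G/N$ is infinite, Theorem~\ref{thm:linear} applies.
\end{proof}

\begin{corollary}\label{cor:polycyclic}
Every virtually polycyclic group is Cayley automatic. In particular, every f.g.\ nilpotent group is Cayley automatic.
\end{corollary}

\begin{proof}
A polycyclic group embeds in some $\GL(n,\Z)$ \cite{Auslander}, and Cayley automaticity passes to finite extensions.
\end{proof}

\subsection{Arithmetic Groups}

Let $R$ be a ring of $S$--integers in a number field $K$, and let $\mathbf H\leqslant\GL_n$ be an algebraic subgroup defined over $K$. Put $\mathbf H(R)=\mathbf H(K)\cap\GL(n,R)$. By an \emph{$S$--arithmetic congruence group} we mean a subgroup of some $\mathbf H(R)$ that contains all elements of $\mathbf H(R)$ congruent to $1$ modulo some integer $q\geqslant1$. The group $\mathbf H(R)$ itself is included.

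\begin{theorem}[Arithmetic groups]\label{thm:arithmetic}
Every f.g.\ $S$--arithmetic congruence group is Cayley automatic.
\end{theorem}

\begin{proof}
Embed such a group $G$ in $\Gamma=\SL(n+1,R)$ by $g\mapsto\mathrm{diag}(g,\det g^{-1})$. Then $\overline G$ lies in the image of $\mathbf H(K)$, so $\overline G\cap\Gamma(q)\subseteq G$. If some element has an eigenvalue that is not a root of unity, apply Theorem~\ref{thm:linear} with $N=G$.

Otherwise, restriction of scalars gives $G\leqslant\GL(n',\Z[1/m])$ for some $n'$ and $m$, with all eigenvalues roots of unity. They have degree at most $n'$, so there are finitely many of them. For a large prime $p$, none of them except $1$ is congruent to $1$ modulo a prime above $p$. The kernel of reduction modulo $p$ is therefore unipotent, and so nilpotent. Now Theorem~\ref{thm:solvable} applies.
\end{proof}

\begin{corollary}
The groups $\SL(n,\Z)$, $\SL(n,\Z[1/m])$ and $\mathrm{Sp}(2n,\Z)$ are Cayley automatic for all $n$ and $m$. So is $\mathbf H(\mathcal O_K)$, for every linear algebraic group $\mathbf H$ over a number field $K$.
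\end{corollary}

\begin{proof}
These groups are finitely generated. For $\SL(n,\Z[1/m])$ this follows from the Euclidean algorithm, and for the others from \cite{BHC}.
\end{proof}

\begin{remark}
By \cite[Theorems~1 and~2]{BEK}, the regular normal forms constructed here are quasigeodesic, and can be computed from a word in the generators in quadratic time.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have shown that f.g.\ virtually solvable subgroups of $\GL(n,\Q)$ and f.g.\ $S$--arithmetic congruence groups are Cayley automatic. For polycyclic and nilpotent groups this replaces both generalisations considered in \cite{BEK} by the original notion.

The natural remaining question is whether every f.g.\ subgroup of $\GL(n,\Q)$ is Cayley automatic. We do not know. The difficulty is condition (b) of Theorem~\ref{thm:criterion}: our routines distinguish orbits by polynomial equations, congruences and homomorphisms to abelian groups, and these do not suffice for a general subgroup. A test case is a f.g.\ subgroup of $F_2\times F_2$ with undecidable membership problem, as in \cite[Proposition~2]{BEK}. Our results also leave open whether $\Z_2\wr\Z^2$ and Thompson's group $F$ are Cayley automatic.

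\begin{thebibliography}{99}

\bibitem{Auslander} L. Auslander, On a problem of Philip Hall, Ann. of Math. 86 (1967) 112--116.

\bibitem{Bartholdi} L. Bartholdi, Automatic actions I. Bounded automata and orbits, arXiv:2606.08101.

\bibitem{BC} M. Ben--Or, R. Cleve, Computing algebraic formulas using a constant number of registers, SIAM J. Comput. 21 (1992) 54--58.

\bibitem{Bennett} C. H. Bennett, Logical reversibility of computation, IBM J. Res. Develop. 17 (1973) 525--532.

\bibitem{BEK} D. Berdinsky, M. Elder, P. Kruengthomya, Cayley polynomial--time computable groups, Inform. and Comput. 288 (2022); arXiv:2008.02511.

\bibitem{BET} D. Berdinsky, M. Elder, J. Taback, Being Cayley automatic is closed under taking wreath product with virtually cyclic groups, arXiv:2103.10648.

\bibitem{BK} D. Berdinsky, B. Khoussainov, On automatic transitive graphs, in: Developments in Language Theory 2014, LNCS 8633, Springer, 1--12.

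\bibitem{Borel} A. Borel, Linear Algebraic Groups, 2nd ed., Springer, 1991.

\bibitem{BHC} A. Borel, Harish-Chandra, Arithmetic subgroups of algebraic groups, Ann. of Math. 75 (1962) 485--535.

\bibitem{Epstein} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson, W. P. Thurston, Word Processing in Groups, Jones and Bartlett, 1992.

\bibitem{Frougny} C. Frougny, Representations of numbers and finite automata, Math. Systems Theory 25 (1992) 37--60.

\bibitem{JKS} S. Jain, B. Khoussainov, F. Stephan, Finitely generated semiautomatic groups, Computability 7 (2018) 273--287.

\bibitem{KKM} O. Kharlampovich, B. Khoussainov, A. Miasnikov, From automatic structures to automatic groups, Groups Geom. Dyn. 8 (2014) 157--198; arXiv:1107.3645.

\bibitem{KM} B. Khoussainov, M. Minnes, Model--theoretic complexity of automatic structures, Ann. Pure Appl. Logic 161 (2009) 416--426.

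\bibitem{KN} B. Khoussainov, A. Nerode, Automatic presentations of structures, in: Logic and Computational Complexity, LNCS 960, Springer, 1995, 367--392.

\bibitem{KB} P. Kruengthomya, D. Berdinsky, Cayley linear--time computable groups, J. Groups Complex. Cryptol. 15(2) (2024); arXiv:2310.20221.

\bibitem{NS} A. Nies, P. Semukhin, Finite automata presentable abelian groups, Ann. Pure Appl. Logic 161 (2009) 458--467.

\bibitem{Segal} D. Segal, Polycyclic Groups, Cambridge University Press, 1983.

\end{thebibliography}

\end{document}
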